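# The exact smoothing range for SDEs driven by cylindrical stable processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $dX=\sigma(t,X_-)\,dZ+b(t,X)\,dt$, where $Z$ is a cylindrical $\alpha$-stable process, $\alpha\in(0,2)$, $\sigma$ is nondegenerate and $\theta$-Hölder, and $b$ is $\beta$-Hölder with $\alpha+\beta>1$. We determine all pairs of Hölder–Besov exponents, endpoints included, for which the transition semigroup satisfies the natural smoothing estimate. In dimension $d\ge2$, the gradient estimate holds throughout this class of coefficients if and only if $\alpha(1+\theta)>1$. This answers a question of Chen, Hao and Zhang. Their restriction $\alpha>1/2$ can be removed from the Besov estimates. It cannot be removed from the gradient estimate, even when $\sigma$ is real analytic and $b=0$.

## 1. Introduction and results

Fix $\alpha\in(0,2)$, $\theta\in(0,1]$ and $\beta\in[0,1]$ with $\alpha+\beta>1$. Consider in $\mathbb R^d$ the equation

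$$dX_t=\sigma(t,X_{t-})\,dZ_t+b(t,X_t)\,dt,\qquad X_s=x. \tag{1}$$

We write $(\sigma,b)\in\mathcal H(\theta,\beta)$ if $\sigma,b$ are Borel and, for some $M$,

$$|\sigma|,\ |\sigma^{-1}|,\ |b|\le M,\qquad |\sigma(t,x)-\sigma(t,y)|\le M|x-y|^\theta,\qquad |b(t,x)-b(t,y)|\le M|x-y|^\beta .$$

For $\beta=0$ the drift is merely bounded. A symmetric $\alpha$-stable process is *nondegenerate* if its characteristic exponent is at least $c|\xi|^\alpha$. It is *cylindrical* if the exponent is $\sum_i|\xi_i|^\alpha$.

Let $P_{s,t}\varphi(x)=\mathbb E\varphi(X_t)$ and $\mathcal C^\gamma=B^\gamma_{\infty,\infty}$, and let $\|\cdot\|$ be the supremum norm. We study the following estimates for $0\le s<t\le T$, where $T<\infty$ is arbitrary and $p_{s,t}(x,\cdot)$ is the density of $X_t$:

$$\|P_{s,t}\varphi\|_{\mathcal C^\gamma}\le C(t-s)^{(\eta-\gamma)/\alpha}\|\varphi\|_{\mathcal C^\eta}\qquad(\eta\le\gamma), \tag{S}$$

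$$\|\nabla P_{s,t}\varphi\|\le C(t-s)^{-1/\alpha}\|\varphi\|, \tag{G}$$

$$\sup_x\|p_{s,t}(x,\cdot)\|_{B^\kappa_{1,\infty}}\le C(t-s)^{-\kappa/\alpha}. \tag{D}$$

### 1.1 Previous results

Chen, Hao and Zhang [CHZ], extending [KRS], treat cylindrical noise and Lipschitz $\sigma$. They assume that either $\alpha>1/2$, or $b=0$ and $\beta=1$. They prove (S) for
$$-((\alpha+\beta-1)\wedge1)<\eta\le\gamma,\qquad 0\le\gamma<\alpha+\alpha\wedge\beta .$$
They also prove (G) for $\alpha>1/2$, and that the density lies in $B^\eta_{1,1}$ for $\eta<(\alpha+\beta-1)\wedge1$. They pose the removal of the restriction $\alpha>1/2$ as an open problem.

The closest other results that I know are these.

- Hao, Wang and Wu [HWW] prove $C^{\eta}\to C^{\alpha+\eta}$ Schauder estimates for $\theta$-Hölder $\sigma$ and $\eta$-Hölder $b$ when $(1-\alpha)_+<\eta<\theta(\alpha\wedge1)$. This forces $\alpha(1+\theta)>1$, and they too ask whether $\alpha>1/2$ can be dropped.
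- Li and Zhao [LZ] (2026) prove the a priori Schauder estimate with drift for all $\alpha\in(0,1)$ and *additive* stable noise. This removes the same restriction from [CMP].
- Fernández-Real and Ros-Oton [FR] prove elliptic a priori estimates without drift. For the operators considered here these give $C^{\alpha+\eta}$ bounds for $\eta<\theta(\alpha\wedge1)$.
- Kulczycki, Kulik and Ryznar [KKR] allow Hölder $\sigma$, with $b=0$. They obtain $\gamma$-Hölder continuity of $P_{s,t}\varphi$ for $\gamma<\alpha$, $\gamma\le1$.

For well-posedness and existence of densities with Hölder coefficients, see also [CZZ, DF, KKS, Z].

### 1.2 New results

Put
$$\rho=\theta(\alpha\wedge1),\qquad \mu=\rho\wedge\beta,\qquad \kappa=\rho\wedge(\alpha+\beta-1).$$
We call the case $\alpha=1$, $\theta\le\beta$ *exceptional*.

**Theorem 1.** Let $Z$ be any nondegenerate symmetric $\alpha$-stable process and let $(\sigma,b)\in\mathcal H(\theta,\beta)$. Then (1) is weakly well posed, and the following hold.

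(a) Estimate (S) holds for
$$-\kappa<\eta\le\gamma\le\alpha+\mu,$$
where $\gamma=\alpha+\mu$ is excluded in the exceptional case.

(b) Estimate (D) holds. In the exceptional case $\kappa$ is replaced by any smaller positive number.

(c) Estimate (G) holds if $\alpha(1+\theta)>1$.

**Theorem 2 (converse).** Let $Z$ be cylindrical and $d\ge2$.

(a) For every pair $\eta\le\gamma$ not covered by Theorem 1(a), estimate (S) fails for some $(\sigma,b)\in\mathcal H(\theta,\beta)$.

(b) There is $(\sigma,b)\in\mathcal H(\theta,\beta)$ such that $p_{0,1}(x,\cdot)\notin B^\kappa_{1,r}$ for every $x$ and every $r<\infty$.

(c) If $\alpha(1+\theta)\le1$, then (G) fails for some time-independent $(\sigma,0)\in\mathcal H(\theta,\beta)$. For example, let $\alpha\le1/2$, $d=2$, $b=0$ and
$$\sigma(x)=\begin{pmatrix}1&\sin x_1\\0&1\end{pmatrix},\qquad \varphi(x)=\sin x_1\tanh x_2 .$$
Then for all small $t>0$ the difference quotients of $P_{0,t}\varphi$ at the origin are unbounded.

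Theorem 1 thus removes the restrictions on $\alpha$ and $\theta$ in [CHZ] and reaches the endpoints in (S) and (D). It covers equations with drift whose semigroup is not differentiable. Theorem 2 shows that the ranges for (S) and (G) are exact. The only endpoint left undecided is (D) in the exceptional case.

### 1.3 The general estimate

Let $\phi_0$ be smooth, radial and radially nonincreasing, with $\phi_0=1$ on $\{|\xi|\le1\}$ and $\phi_0=0$ on $\{|\xi|\ge2\}$. Let $S_j$ be the Fourier multiplier $\phi_0(2^{-j}\xi)$. Put $\Delta_0=S_0$ and $\Delta_j=S_j-S_{j-1}$, so that $\|f\|_{\mathcal C^\gamma}=\sup_j2^{\gamma j}\|\Delta_jf\|$. The *spectrum* of $f$ is the support of $\hat f$.

Let $Z$ be a symmetric pure-jump Lévy process whose Lévy measure $\nu$ satisfies
$$1_{\{|z|\le1\}}\nu_0\le\nu\le M\nu_0, \tag{N}$$
where $\nu_0$ is the Lévy measure of a nondegenerate symmetric $\alpha$-stable process. Put $D_hf(x)=f(x+h)+f(x-h)-2f(x)$. For a matrix $A$ define
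$$L_Af=\tfrac12\int D_{Az}f\,\nu(dz).$$
The generator of (1) is
$$\mathcal L_tf(x)=(L_{\sigma(t,x)}f)(x)+b(t,x)\cdot\nabla f(x).$$

We assume that for all $\lambda\ge1$ and all bounded $f$ with spectrum in $\{|\xi|\le\lambda\}$,
$$\|L_{\sigma(t,x)}f-L_{\sigma(t,y)}f\|\le M\lambda^q|x-y|^\rho\|f\|. \tag{C}$$

**Theorem 3.** Let $(\sigma,b)\in\mathcal H(\theta,\beta)$. Assume (N), and assume (C) for some $\rho\in(0,1]$ and $q\in[\alpha,\alpha\vee1]$ with $q<\alpha+\rho$. Put
$$\mu=\rho\wedge\beta,\qquad\kappa=(\alpha+\rho-q)\wedge(\alpha+\beta-1)\in(0,\alpha].$$
Then (1) is weakly well posed. With $\tau=t-s$, for all $j,l\ge0$,

$$\|\Delta_jP_{s,t}\Delta_l\varphi\|\le C\left[1_{\{|j-l|\le1\}}e^{-c2^{\alpha l}\tau}+\frac{2^{-\kappa l}}{\big(1+2^{\alpha j}(\tau+2^{-\alpha l})\big)^{1+\mu/\alpha}}\right]\|\Delta_l\varphi\|. \tag{2}$$

Moreover, (D) holds, (S) holds for $-\kappa<\eta\le\gamma\le\alpha+\mu$, and (G) holds if $\alpha+\mu>1$. If $\mu>0$, then also

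$$\Big\|\int_s^tP_{s,r}f_r\,dr\Big\|_{\mathcal C^{\alpha+\eta}}\le C\sup_r\|f_r\|_{\mathcal C^\eta}\qquad(-\kappa<\eta\le\mu). \tag{3}$$

Constants depend only on $d,M,\nu_0,T$ and the exponents. For equation (1), the Schauder estimate (3) extends that of [HWW] to all $\alpha$ and to a larger range of $\eta$. The papers [HWW, LZ] also allow nonsymmetric noise, which we do not treat.

The next result shows that the failure of (G) for smooth $\sigma$ requires both heavy tails and state-dependent jump directions.

**Corollary 4.** Assume (N) and $(\sigma,b)\in\mathcal H(\theta,\beta)$. For every $\alpha\in(0,2)$, estimate (G) holds in each of the following cases:

1. $\sigma$ does not depend on $x$;
2. $Z$ is cylindrical stable, $\sigma$ is diagonal, and $\alpha+\theta>1$;
3. $\int_{|z|>1}|z|\,\nu(dz)<\infty$ and $\alpha+\theta>1$.

**Method.** We localize the equation in frequency and estimate a commutator, as in [CZZ, LZ]. We also freeze coefficients along the drift, as in [CMP, HWZ, CHZ]. The new step is to freeze *after* localizing, and to cut off in space with a function of compact spectrum. No moment of the heat kernel is then needed. Since smooth coefficients do not give smooth solutions, we regularize by vanishing viscosity.

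## 2. Preliminary estimates

### 2.1 Theorem 3 implies Theorem 1 and Corollary 4

Let $p=\alpha\wedge1$ if $\alpha\ne1$, and let $p\in(0,1)$ be arbitrary if $\alpha=1$. By (N) and scaling, for $\delta$ in any bounded interval,

$$\int\min\{1,\delta\lambda|z|,\delta\lambda^2|z|^2\}\,\nu(dz)\le C\lambda^\alpha\int_0^\infty\min\{1,\delta r,\delta r^2\}\frac{dr}{r^{1+\alpha}}\le C\lambda^\alpha\delta^p. \tag{4}$$

Let $f$ have spectrum in $\{|\xi|\le\lambda\}$. By Bernstein's inequality,
$$|\nabla_hD_hf(x)|=|\nabla f(x+h)-\nabla f(x-h)|\le C\min\{\lambda,\lambda^2|h|\}\|f\|.$$
So for $|A|,|B|\le M$ and $\delta=|A-B|$,
$$\|D_{Az}f-D_{Bz}f\|\le C\min\{1,\delta\lambda|z|,\delta\lambda^2|z|^2\}\|f\|. \tag{5}$$

Taking $B=0$ gives $\|L_Af\|\le C\lambda^\alpha\|f\|$. Hence $L_A$ maps $\mathcal C^\gamma$ to $\mathcal C^{\gamma-\alpha}$, and $\|\mathcal L_tf\|\le C\|f\|_{\mathcal C^\gamma}$ for $\gamma>\alpha\vee1$.

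By (4) and (5), condition (C) always holds with $(q,\rho)=(\alpha,p\theta)$, after enlarging $M$. This gives Theorem 1, where for $\alpha=1$ we take $p$ close to $1$. For part (c), note that $\alpha+\mu>1$ is equivalent to $\alpha(1+\theta)>1$.

The same choice gives Corollary 4 for $\alpha\ge1$. For $\alpha<1$, condition (C) holds with the following exponents.

- In case 1, $(q,\rho)=(\alpha,1)$.
- In case 2, $(q,\rho)=(\alpha,\theta)$, because $L_\sigma=-\sum_i|\sigma_{ii}|^\alpha(-\partial_i^2)^{\alpha/2}$ and $|\sigma_{ii}|\ge1/M$.
- In case 3, $(q,\rho)=(1,\theta)$, by (5) and $\int|z|\,\nu(dz)<\infty$.

In each case $q<\alpha+\rho$ and $\alpha+\mu>1$, so Theorem 3 gives (G).

Until the end of Section 3 we work under the hypotheses of Theorem 3. We will use
$$\alpha-\kappa=(q-\rho)\vee(1-\beta),\qquad \alpha-\kappa+\mu\le\alpha\vee1. \tag{6}$$

### 2.2 A commutator estimate

**Lemma 5.** Let $T_j$ be $\Delta_j$ or $S_j$, and let $u\in\mathcal C^\gamma$ with $\gamma>\alpha\vee1$. Then $[T_j,\mathcal L_t]u=\sum_k[T_j,\mathcal L_t]\Delta_ku$, and
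$$\|[T_j,\mathcal L_t]\Delta_ku\|\le C\,2^{(\alpha-\kappa)k-\mu(j-k)_+}\|\Delta_ku\|.$$

*Proof.* The first assertion holds because $\sum_k\Delta_ku$ converges in $\mathcal C^{\gamma'}$ for every $\gamma'<\gamma$.

Put $u_k=\Delta_ku$ and
$$F(x,y)=(L_{\sigma(t,y)}u_k)(x)+b(t,y)\cdot\nabla u_k(x),$$
so that $\mathcal L_tu_k(x)=F(x,x)$. By (C),
$$|F(x,y)-F(x,y')|\le C\big(2^{qk}|y-y'|^\rho+2^k|b(t,y)-b(t,y')|\big)\|u_k\|. \tag{7}$$

If $h_j$ is the kernel of $T_j$, then
$$[T_j,\mathcal L_t]u_k(x)=\int h_j(x-y)\big(F(y,y)-F(y,x)\big)\,dy. \tag{8}$$
By (7), this is at most $C(2^{qk-\rho j}+2^{k-\beta j})\|u_k\|$. With (6), this proves the claim for $k\le j+4$.

Now let $k\ge j+5$, so that $T_ju_k=0$. As in paradifferential calculus, let $G$ be obtained by applying $S_{k-4}$ to $F$ in the variable $y$. The spectrum of $G$ lies in
$$\{(\xi,\zeta):2^{k-1}\le|\xi|\le2^{k+1},\ |\zeta|\le2^{k-3}\}.$$
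Hence $x\mapsto G(x,x)$ has spectrum in $\{|\xi|\ge2^{k-2}\}$, and $T_j$ annihilates it. By (7) and (6),
$$\|T_j\mathcal L_tu_k\|\le C\|F-G\|\le C2^{(\alpha-\kappa)k}\|u_k\|.\qquad\square$$

### 2.3 Damping of a single frequency block

**Lemma 6.** Let $A(\cdot)$ be measurable with $|A|,|A^{-1}|\le M$, and let $\varepsilon\in[0,1]$. Put
$$Q_{r,t}f(x)=\mathbb E\,(e^{\varepsilon(t-r)\Delta}f)\Big(x+\int_r^tA\,dZ\Big).$$
Let $\lambda\ge1$ and let $f$ be bounded with spectrum in $\{\lambda/4\le|\xi|\le4\lambda\}$. Then
$$\|Q_{r,t}f\|\le Ce^{-c(\lambda^\alpha+\varepsilon\lambda^2)(t-r)}\|f\|\qquad(0\le r\le t\le T).$$

*Proof.* For such $f$ we have $\|e^{h\Delta}f\|\le Ce^{-c\lambda^2h}\|f\|$ [BCD, Lemma 2.4]. We may therefore take $\varepsilon=0$. Let $K$ be a large constant. For $\lambda\le K$ the claim follows from $\|Q_{r,t}f\|\le\|f\|$.

For $\lambda>K$, put $\ell=K/\lambda<1$ and $h=\ell^\alpha$. We have $\nu\ge1_{\{|z|\le\ell\}}\nu_0$. By scaling, $\int_r^{r+h}A\,dZ$ is therefore distributed as $\ell Y$ plus an independent variable, where $\mathbb Ee^{i\xi\cdot Y}=e^{-\Psi(\xi)}$ and
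$$\Psi(\xi)=\int_0^1\!\int_{|z|\le1}\big(1-\cos(\xi\cdot A(r+hv)z)\big)\,\nu_0(dz)\,dv .$$

Uniformly in $A,r,h$, we have $\Psi(\xi)\ge c|\xi|^\alpha-C$, and all derivatives of $\Psi$ grow at most polynomially. So $e^{-\Psi}$ lies in a fixed bounded subset of the Schwartz space. In particular $Y$ has a density $p_Y$ with $\|\nabla p_Y\|_{L^1}\le C$.

Write $f=\operatorname{div}g$ with $\|g\|\le C\lambda^{-1}\|f\|$. Integration by parts gives
$$\|Q_{r,r+h}f\|\le C(\lambda\ell)^{-1}\|f\|=CK^{-1}\|f\|.$$
Fix $K$ so that $C/K\le1/2$. The operators $Q$ are contractions and do not enlarge the spectrum, so iteration proves the lemma. $\square$

**Lemma 7.** Let $\varepsilon\in[0,1]$, $j\ge0$, and $v(t)=v(0)+\int_0^t\dot v(r)\,dr$. Assume that $v(0)$ and $\dot v$ are bounded and measurable, with spatial spectrum in the support of the multiplier of $\Delta_j$. Assume also that $\|\dot v-\varepsilon\Delta v-\mathcal L_rv\|\le G(r)$ at each time $r$. Then, for $t\le T$ and uniformly in $\varepsilon$ and $j$,
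$$\|v(t)\|\le Ce^{-c2^{\alpha j}t}\|v(0)\|+C\int_0^te^{-c2^{\alpha j}(t-r)}G(r)\,dr .$$

*Proof.* Put $\lambda=2^j$ and $\omega=\lambda^\alpha+\varepsilon\lambda^2$. Fix $t$ and $x_0$. Solve $\dot y_r=-(S_jb)(r,y_r)$ with $y_t=x_0$, and put $A(r)=\sigma(r,y_r)$.

Choose a real Schwartz function $\chi$ with $\chi(0)=1$ and spectrum in $\{|\xi|\le1/4\}$. For $R\ge1$ set
$$\chi_R(x)=\chi(\lambda x/R),\qquad\tilde v(r,x)=v(r,x+y_r),\qquad w=\chi_R\tilde v .$$
Then $H:=\partial_rw-(\varepsilon\Delta+L_{A(r)})w$ equals $H_1+H_2+H_3$, where $\|H_1(r)\|\le CG(r)$ and
$$H_2=\chi_R\Big[(L_{\sigma(r,x+y_r)}-L_{A(r)})\tilde v+\big(b(r,x+y_r)-S_jb(r,y_r)\big)\cdot\nabla\tilde v\Big],$$
$$H_3=-[\varepsilon\Delta+L_{A(r)},\chi_R]\tilde v .$$

By (C), Bernstein's inequality and (6),
$$|H_2|\le C|\chi_R(x)|\big(\lambda^q|x|^\rho+\lambda|x|^\beta+\lambda^{1-\beta}\big)\|v(r)\|\le CR\lambda^{\alpha-\kappa}\|v(r)\| .$$

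For $H_3$ we use the identity
$$D_h(\chi_R\tilde v)-\chi_RD_h\tilde v=\tilde v\,D_h\chi_R+\sum_\pm\big(\chi_R(\cdot\pm h)-\chi_R\big)\big(\tilde v(\cdot\pm h)-\tilde v\big).$$
Its right side is bounded by $C\min\{1,\lambda|h|/R,\lambda^2|h|^2/R\}\|v(r)\|$. Also $\|[\Delta,\chi_R]\tilde v\|\le C\lambda^2R^{-1}\|v(r)\|$. Hence (4) gives
$$\|H_3(r)\|\le C\omega R^{-p}\|v(r)\| .$$

Duhamel's formula reads $w(t)=Q_{0,t}w(0)+\int_0^tQ_{r,t}H(r)\,dr$. For $j\ge1$ the functions $w$ and $\partial_rw$ have spectrum in $\{\lambda/4\le|\xi|\le4\lambda\}$. So does $H$, and Lemma 6 applies. For $j=0$ the bound of Lemma 6 holds trivially, since $\omega\le2$.

Now $w(t,0)=v(t,x_0)$ and $x_0$ is arbitrary. Thus $a(t)=\|v(t)\|$ satisfies
$$a(t)\le C_1e^{-c\omega t}a(0)+C_1\int_0^te^{-c\omega(t-r)}\Big[G(r)+\big(\omega R^{-p}+R\lambda^{\alpha-\kappa}\big)a(r)\Big]dr,$$
with $C_1$ independent of $R$. Fix $R$ with $C_1R^{-p}\le c/4$. Since $\kappa>0$, there is $C_2$ with $C_1R\lambda^{\alpha-\kappa}\le c\omega/4+C_2$ for all $\lambda\ge1$. Gronwall's inequality for $e^{c\omega t}a(t)$ gives the claim, with decay rate $c\omega/2$ and constant $C_1e^{C_2T}$. $\square$

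## 3. Proof of Theorem 3

### Step 1. The viscous equation

Fix $t\le T$, $l\ge0$ and $\varepsilon\in(0,1]$. Let $f=\Delta_l\varphi$, normalized so that $\|f\|=1$. Fix $\gamma_0\in(\alpha\vee1,2)$. We have
$$\|\mathcal L_ru\|\le C\|u\|_{\mathcal C^{\gamma_0}},\qquad\|e^{\varepsilon\tau\Delta}g\|_{\mathcal C^{\gamma_0}}\le C_\varepsilon\tau^{-\gamma_0/2}\|g\|.$$
So Picard iteration gives a solution $u=u^\varepsilon$, bounded in $\mathcal C^{\gamma_0}$ on $[0,t]$, of
$$u(\tau)=e^{\varepsilon\tau\Delta}f+\int_0^\tau e^{\varepsilon(\tau-r)\Delta}\mathcal L_{t-r}u(r)\,dr .$$
For $T_j=\Delta_j$ or $S_j$, it follows that
$$\partial_\tau T_ju=\varepsilon\Delta T_ju+\mathcal L_{t-\tau}T_ju+[T_j,\mathcal L_{t-\tau}]u. \tag{9}$$

Define $\bar\tau=\tau+2^{-\alpha l}$ and
$$a_j(\tau)=\|\Delta_ju(\tau)\|,\qquad W_j(\tau)=(1+2^{\alpha j}\bar\tau)^{\mu/\alpha},\qquad N(\tau)=\sum_k2^{(\alpha-\kappa)k}W_k(\tau)a_k(\tau).$$
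By (6), $N$ is bounded for each fixed $\varepsilon$. We now bound it uniformly in $\varepsilon$.

Since $2^{-\mu(j-k)_+}\le W_k/W_j$, Lemma 5 gives
$$\|[T_j,\mathcal L_{t-\tau}]u(\tau)\|\le CN(\tau)/W_j(\tau). \tag{10}$$
We also have
$$W_j(\tau)\le W_j(r)\big(1+2^{\alpha j}(\tau-r)\big)^{\mu/\alpha}\quad(r\le\tau),\qquad W_j(0)a_j(0)\le C1_{\{|j-l|\le1\}} .$$
The time-reversed coefficients satisfy the same hypotheses as the original ones. Applying Lemma 7 to (9) and decreasing $c$, we obtain
$$W_j(\tau)a_j(\tau)\le C1_{\{|j-l|\le1\}}e^{-c2^{\alpha l}\tau}+C\int_0^\tau e^{-c2^{\alpha j}(\tau-r)}N(r)\,dr. \tag{11}$$

Put
$$\delta=\frac{\kappa}{2\alpha},\qquad K(h)=h^{\delta-1},\qquad n(\tau)=2^{(\alpha-\kappa)l}e^{-c2^{\alpha l}\tau}.$$
From $e^{-cy}\le Cy^{\delta-1}$ we get $\sum_j2^{(\alpha-\kappa)j}e^{-c2^{\alpha j}h}\le CK(h)$. Multiplying (11) by $2^{(\alpha-\kappa)j}$ and summing therefore gives
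$$N\le Cn+CK*N,$$
where $*$ is convolution in time. Since $N$ is bounded and $K^{*m}(h)=\Gamma(\delta)^mh^{m\delta-1}/\Gamma(m\delta)$, iteration yields $N\le C(n+K*n)$.

Both $\int_0^\infty n$ and $\sup_\tau\bar\tau n(\tau)$ are at most $C2^{-\kappa l}$. Writing $\bar\tau=(\tau-r)+\bar r$, we find
$$\bar\tau\,(K*n)(\tau)\le\int_0^\tau(\tau-r)^\delta n(r)\,dr+\int_0^\tau K(\tau-r)\,\bar r\,n(r)\,dr\le C2^{-\kappa l}.$$
Consequently
$$\int_0^tN(r)\,dr+\sup_{\tau\le t}\bar\tau N(\tau)\le C2^{-\kappa l}. \tag{12}$$

The same splitting of $\bar\tau$ gives
$$(1+2^{\alpha j}\bar\tau)\int_0^\tau e^{-c2^{\alpha j}(\tau-r)}N(r)\,dr\le C\int_0^\tau N(r)\,dr+\int_0^\tau2^{\alpha j}e^{-c2^{\alpha j}(\tau-r)}\,\bar rN(r)\,dr .$$
By (12), the right side is at most $C2^{-\kappa l}$. Inserting this in (11), we get, uniformly in $\varepsilon$,
$$a_j(\tau)\le C1_{\{|j-l|\le1\}}e^{-c2^{\alpha l}\tau}+C2^{-\kappa l}(1+2^{\alpha j}\bar\tau)^{-1-\mu/\alpha}. \tag{13}$$
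In particular, since $0<\kappa\le\alpha$,
$$a_j(\tau)\le C_l2^{-(\alpha+\mu)j},\qquad\sum_ja_j(\tau)\le C\tau^{-\kappa/\alpha}2^{-\kappa l}. \tag{14}$$

### Step 2. Every weak solution satisfies (D)

Let $X$ be any weak solution of (1), and let $J\ge l+1$, so that $S_Jf=f$. The function $S_Ju^\varepsilon(t-r,y)$ is smooth in $y$. It is bounded and Lipschitz in $r$, and so are all its $y$-derivatives. Itô's formula and (9) give

$$|\mathbb Ef(X_t)-S_Ju^\varepsilon(t-s,x)|\le C_l\,\varepsilon4^J+\mathbb E\int_s^t\big|[S_J,\mathcal L_r]u^\varepsilon(t-r)\big|(X_r)\,dr. \tag{15}$$

By (10) and (12), the last term is at most $C2^{-\kappa l}$. Use (14), let $\varepsilon\to0$, and undo the normalization. This gives
$$|\mathbb E\Delta_l\varphi(X_t)|\le C(t-s)^{-\kappa/\alpha}2^{-\kappa l}\|\Delta_l\varphi\|. \tag{16}$$
By duality, the law $m$ of $X_t$ satisfies $\|\Delta_lm\|_{L^1}\le C(t-s)^{-\kappa/\alpha}2^{-\kappa l}$. So $m$ has a density, and this density satisfies (D).

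### Step 3. Uniqueness and the estimate (2)

Let $h_J$ be the kernel of $S_J$, and put
$$o_J(r,y)=2^{-\rho J}+\int|h_J(y-y')|\,|b(r,y')-b(r,y)|\,dy'.$$
By Lemma 5, (7), (8) and (14),
$$\big|[S_J,\mathcal L_r]u^\varepsilon(t-r)\big|(y)\le C_l\sum_k\min\{2^{-\kappa k},\,4^ko_J(r,y)\}.$$

The right side is bounded and independent of $\varepsilon$. As $J\to\infty$, it tends to $0$ at every Lebesgue point of $b(r,\cdot)$. By Step 2, for each $r>s$ the point $X_r$ is almost surely such a point. Moreover $\|S_Ju^\varepsilon-u^\varepsilon\|\le C_l2^{-\alpha J}$ by (14).

Letting first $\varepsilon\to0$ and then $J\to\infty$ in (15), we obtain
$$\mathbb E\Delta_l\varphi(X_t)=\lim_{\varepsilon\to0}u^\varepsilon(t-s,x). \tag{17}$$

Hence, for every starting point $(s,x)$, all weak solutions have the same one-time marginals. Uniqueness of one-time marginals for a martingale problem implies uniqueness in law and the Markov property [EK, Theorem 4.4.2]. The convergence in (17) is bounded and pointwise in $x$, so (13) passes to the limit and gives (2).

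### Step 4. Existence

If $b$ is continuous in $x$, existence is standard. Mollify the coefficients in $x$. The resulting solutions are tight because the coefficients are bounded, and every limit point solves the martingale problem. This gives a weak solution, with $Z=\int\sigma^{-1}(dX-b\,dr)$.

If $\beta=0$, let $X^n$ solve (1) with drift $b_n=S_nb$. These processes are tight. By Step 2, for each $r>s$ the densities of $X^n_r$ are bounded in $B^\kappa_{1,\infty}$, and hence uniformly integrable. Since $b_m\to b$ boundedly and almost everywhere,
$$\lim_{m\to\infty}\sup_n\mathbb E\int_s^t|b_m-b|(r,X^n_r)\,dr=0 .$$
The same holds for any limit point of $(X^n)$. In the martingale problem we may therefore replace the drift by $b_m$, let $n\to\infty$ along a subsequence, and then let $m\to\infty$.

### Step 5. Proof of (S), (G) and (3)

For $\varphi\in\mathcal C^\eta$ with $\eta>-\kappa$, define $P_{s,t}\varphi=\sum_lP_{s,t}\Delta_l\varphi$. The series converges uniformly by (16). For bounded $\varphi$ it agrees with $\mathbb E\varphi(X_t)$, because $X_t$ has a density.

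*Proof of (S).* Multiply (2) by $2^{\gamma j}$, use $\|\Delta_l\varphi\|\le2^{-\eta l}\|\varphi\|_{\mathcal C^\eta}$, and sum over $l$. The first term of (2) contributes at most
$$C2^{(\gamma-\eta)j}e^{-c2^{\alpha j}\tau}\le C\tau^{(\eta-\gamma)/\alpha}.$$
For the second term, $\gamma_+\le\alpha+\mu$ gives
$$2^{\gamma j}(1+2^{\alpha j}\bar\tau)^{-1-\mu/\alpha}\le\bar\tau^{-\gamma_+/\alpha}\le2^{\eta_+l}\,\tau^{-(\gamma_+-\eta_+)/\alpha}.$$
Since $\kappa+\eta-\eta_+>0$, the sum over $l$ converges. Since $\gamma_+-\eta_+\le\gamma-\eta$, estimate (S) follows.

*Proof of (G).* Suppose $\gamma:=\alpha+\mu>1$. Use $\|P_{s,t}\varphi\|\le\|\varphi\|$ for the low frequencies, and (S) with $\eta=0$ for the high ones. This gives
$$\|\nabla P_{s,t}\varphi\|\le\|\nabla S_JP_{s,t}\varphi\|+\sum_{j>J}\|\nabla\Delta_jP_{s,t}\varphi\|\le C\big(2^J+2^{(1-\gamma)J}\tau^{-\gamma/\alpha}\big)\|\varphi\|.$$
Choose $2^J\asymp\tau^{-1/\alpha}$.

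*Proof of (3).* If $\mu>0$, the integral in $\tau$ of the bracket in (2) is at most
$$C2^{-\alpha j}\big(1_{\{|j-l|\le1\}}+2^{-\kappa l-\mu(j-l)_+}\big).$$
Multiply by $2^{-\eta l}$ and sum over $l$. The result is at most $C2^{-(\alpha+\eta)j}$, using $\eta\le\mu$ for $l\le j$ and $\eta>-\kappa$ for $l>j$. $\square$

## 4. Proof of Theorem 2

It suffices to take $d=2$, since further independent coordinates change nothing below. Let $\Lambda^\alpha=(-\partial^2)^{\alpha/2}$ on $\mathbb R$, with Lévy measure $c_\alpha|z|^{-1-\alpha}dz$. We write $\Lambda_i^\alpha$ when it acts in $x_i$.

We use two standard facts. For $\gamma>0$, the restriction of a $\mathcal C^\gamma$ function to a line is in $\mathcal C^\gamma(\mathbb R)$. For $0<\gamma<2$, a function $g\in\mathcal C^\gamma$ satisfies $\|D_hg\|\le C|h|^\gamma$.

### 4.1 Two observations

Let the coefficients be time-independent, write $P_t=P_{0,t}$, and let $\varphi\in C_b^\infty$. Let $\gamma_1$ be the value of $\alpha+\mu$ in an application of Theorem 3.

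The functions $P_t\varphi$, $t\le1$, are bounded in $\mathcal C^{\gamma_1}$, and $\|P_t\varphi-\varphi\|\le Ct$. By interpolation,
$$P_t\varphi\to\varphi\ \text{ in }\mathcal C^{\gamma_2}\text{ as }t\to0,\quad\text{for every }\gamma_2<\gamma_1. \tag{18}$$

Next suppose that $u=P_t\varphi\in\mathcal C^\gamma$ with $\gamma>\alpha$, and also $\gamma>1$ if $b\ne0$. Dynkin's formula extends to $u$ by approximation with $S_Ju$. Hence
$$\int_0^hP_r\mathcal Lu\,dr=P_hu-u=\int_0^hP_rP_t\mathcal L\varphi\,dr .$$
The function $P_t\mathcal L\varphi$ lies in $\mathcal C^{\gamma_1}$, by (S) with $\eta=0$. Dividing by $h$ and letting $h\to0$ gives
$$\mathcal Lu=P_t\mathcal L\varphi\quad\text{at every continuity point of }b. \tag{19}$$

### 4.2 The upper bound imposed by $\sigma$, and part (c)

Take $b=0$, $\varphi(x)=\sin x_1\tanh x_2$, and
$$\sigma(x)=\begin{pmatrix}1&a(x_1)\\0&1\end{pmatrix},\qquad a(x)=\begin{cases}\operatorname{sgn}(\sin x)\,|\sin x|^\theta,&\alpha<1,\\|\sin x|^\theta,&\alpha\ge1.\end{cases}$$
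Theorem 3 applies with $\gamma_1=\alpha+p\theta>\alpha$. Put $u=P_t\varphi$ and $U=u(\cdot,0)$.

**Claim.** For all small $t>0$:

- if $\alpha\ne1$, then $U\notin\mathcal C^\gamma$ for any $\gamma>\alpha+\rho$;
- if $\alpha=1$, then $U\notin\mathcal C^{1+\theta}$;
- if $\alpha+\rho\le1$, then $\limsup_{x\to0}|U(x)-U(0)|/|x|=\infty$.

The last assertion is Theorem 2(c).

Write $\mathcal L=-\Lambda_1^\alpha-\Lambda_2^\alpha+\mathcal E$. With $a=a(x)$,
$$\mathcal Ef(x,0)=c_\alpha\int_0^\infty\big[f(x+az,z)-f(x,z)+f(x-az,-z)-f(x,-z)\big]\frac{dz}{z^{1+\alpha}}. \tag{20}$$
The semigroup commutes with translations in $x_2$, so $\Lambda_2^\alpha u=P_t\Lambda_2^\alpha\varphi$. Thus (19) gives
$$\Lambda^\alpha U=g+V, \tag{21}$$
where
$$g=\mathcal Eu(\cdot,0),\qquad V=-P_t(\mathcal L\varphi+\Lambda_2^\alpha\varphi)(\cdot,0)\in\mathcal C^{\gamma_1}(\mathbb R).$$
We now identify the singularity of $g$ at $0$.

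**Case $\alpha<1$.** Here $\rho=\alpha\theta$. Fix $\gamma_2\in(\alpha,\gamma_1\wedge1)$. The bracket in (20) is at most $C\|f\|_{\mathcal C^{\gamma_2}}\min\{1,|az|^{\gamma_2}\}$ in absolute value. Hence
$$|\mathcal Ef(x,0)|\le C|a|^\alpha\|f\|_{\mathcal C^{\gamma_2}}\le C|x|^\rho\|f\|_{\mathcal C^{\gamma_2}}. \tag{22}$$
For $f=\varphi$, the substitution $y=|a|z$ gives
$$\mathcal E\varphi(x,0)=2c_\alpha\operatorname{sgn}(a)\,|a|^\alpha\cos x\int_0^\infty\sin y\,\tanh(y/|a|)\,\frac{dy}{y^{1+\alpha}} .$$

Put $c_0=2c_\alpha\int_0^\infty y^{-1-\alpha}\sin y\,dy>0$. Use dominated convergence in the last formula, and apply (22) and (18) to $f=u-\varphi$. This gives
$$g(x)=\operatorname{sgn}(x)|x|^\rho\big(c_0+r_t(x)\big), \tag{23}$$
where $r_t$ is bounded and $\delta_t:=\limsup_{x\to0}|r_t(x)|$ tends to $0$ as $t\to0$.

Let $\psi=\phi_0-\phi_0(2\,\cdot)\ge0$ on $\mathbb R$. Let $k$ be the Schwartz kernel of the multiplier $i\xi|\xi|^{-\alpha}\psi(\xi)$. By (21), for $j\ge1$,
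$$(\Delta_jU)'(0)=2^{(1-\alpha)j}\int k(-y)\,(g+V)(2^{-j}y)\,dy .$$
The contribution of $V$ to the integral is $O(2^{-\gamma_1j})=o(2^{-\rho j})$.

Away from $\xi=0$, the Fourier transform of $\operatorname{sgn}(y)|y|^\rho$ is $-2i\,\Gamma(1+\rho)\cos(\pi\rho/2)\operatorname{sgn}(\xi)|\xi|^{-1-\rho}$. Therefore
$$I:=\int k(-y)\operatorname{sgn}(y)|y|^\rho\,dy=\frac{\Gamma(1+\rho)\cos(\pi\rho/2)}\pi\int|\xi|^{-\alpha-\rho}\psi(\xi)\,d\xi>0 .$$
By (23),
$$\liminf_{j\to\infty}2^{(\alpha+\rho-1)j}(\Delta_jU)'(0)\ge c_0I-\delta_t\int|k(y)||y|^\rho\,dy ,$$
and the right side is positive for small $t$.

By Bernstein's inequality, this excludes $U\in\mathcal C^\gamma$ for $\gamma>\alpha+\rho$. If $\alpha+\rho\le1$, summing over $j$ shows that $(S_JU)'(0)\to+\infty$. A bound $|U(x)-U(0)|\le C|x|$ would keep $(S_JU)'(0)$ bounded. Since $U$ is bounded, its difference quotients at $0$ must be unbounded as $x\to0$.

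**Case $\alpha\ge1$.** Here $\rho=\theta$. Fix $\gamma_2\in(\alpha,\gamma_1\wedge2)$. Let $x\ne0$ be small, so that $a>0$ is small. Put $\ell(a)=1$ if $\alpha>1$, and $\ell(a)=\log(1/a)$ if $\alpha=1$.

In (20) with $f=u$, the region $z>1/a$ contributes $O(a^\alpha)=o(a\ell(a))$. For any $f\in\mathcal C^{\gamma_2}$, the region $z\le1/a$ contributes
$$c_\alpha a\int_0^1\!\int_0^{1/a}\big[\partial_1f(x+vaz,z)-\partial_1f(x-vaz,-z)\big]\frac{dz}{z^\alpha}\,dv .$$

For $f=\varphi$ the bracket equals $2\cos x\cos(vaz)\tanh z\ge c\tanh z$. The contribution is then at least $c\,a\ell(a)$.

For $f=u-\varphi$ the bracket is at most $C\|u-\varphi\|_{\mathcal C^{\gamma_2}}\min\{1,z^{\gamma_2-1}\}$ in absolute value. The contribution is then at most $C\|u-\varphi\|_{\mathcal C^{\gamma_2}}\,a\ell(a)$ in absolute value.

By (18), for small $t$ we get $g(x)\ge c\,a\ell(a)$ near $0$, while $g(0)=0$. So for small $h>0$,
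$$D_hg(0)\ge c\,h^\theta\ell(h).$$
Thus $g\notin\mathcal C^{\gamma}$ for $\gamma>\theta$, and $g\notin\mathcal C^\theta$ if $\alpha=1$. Since $V\in\mathcal C^{\gamma_1}$ with $\gamma_1>\theta$, identity (21) proves the claim.

### 4.3 The upper bound imposed by $b$

Take $\sigma$ equal to the identity, $\varphi=\sin x_1$, and $b=(b_1(x_1),0)$ with
$$b_1(x)=|\sin x|^\beta1_{\{\sin x>0\}}.$$
Theorem 3 with $(q,\rho)=(\alpha,1)$ gives $\gamma_1=\alpha+\beta>1$. The function $U=P_t\varphi$ depends only on $x_1$. By (18), for small $t$ we have $U'\ge1/2$ near $0$.

Suppose that $U\in\mathcal C^\gamma$ with $\gamma>\alpha+\beta$. Then $g=\Lambda^\alpha U+P_t\mathcal L\varphi$ belongs to $\mathcal C^{\beta'}$ for some $\beta'\in(\beta,2)$. By (19), $g=b_1U'$ outside $\pi\mathbb Z$. So $g=0$ on $[-1,0]$, and $D_hg(0)=g(h)\ge c\,h^\beta$ for small $h>0$. This contradicts $g\in\mathcal C^{\beta'}$.

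In Sections 4.2 and 4.3 the datum $\varphi$ lies in every $\mathcal C^\eta$. Together these examples disprove (S) whenever $\gamma>\alpha+\mu$, and also for $\gamma=\alpha+\mu$ in the exceptional case.

### 4.4 The lower bound on $\eta$, and part (b)

Let $\lambda_1$ be a power of $2$ with $\lambda_1^\alpha\ge4$. Put
$$\lambda_{n+1}=\lambda_n^2,\qquad\epsilon_n=\lambda_n^{-\kappa},\qquad I_n=[1-2\lambda_n^{-\alpha},\,1-\lambda_n^{-\alpha}).$$
The gap between $I_{n-1}$ and $I_n$ has length at least $\frac12\lambda_n^{-\alpha/2}$.

Let $\sigma$ be the identity and $b=0$, except for the following change when $t\in I_n$.

(i) If $\kappa=\rho$, put $w_n=\epsilon_n(1+\cos\lambda_nx_1)$. Take $\sigma_{12}=w_n^{1/\alpha}$ if $\alpha\le1$, and $\sigma_{11}=(1+w_n)^{1/\alpha}$ if $\alpha>1$.

(ii) Otherwise $\kappa=\alpha+\beta-1$. Take $b_1=\lambda_n^{-\beta}\sin\lambda_nx_1$.

In (i) the perturbation has size $O(\lambda_n^{-\theta})$ and Lipschitz constant $O(\lambda_n^{1-\theta})$. In (ii) the same holds with $\beta$ in place of $\theta$. So $(\sigma,b)\in\mathcal H(\theta,\beta)$.

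During $I_n$ the generator acts on functions of $x_1$ as
$$-(1+w_n)\Lambda^\alpha\ \text{ in case (i)},\qquad-\Lambda^\alpha+\lambda_n^{-\beta}\sin(\lambda_nx_1)\,\partial_1\ \text{ in case (ii)}.$$

Fix $n\ge2$ and write $\lambda=\lambda_n$, $\epsilon=\epsilon_n$. Start $X$ from $x$ at time $0$, and put $m_k(r)=\mathbb E\cos(k\lambda X^1_r)$ for $k=1,2$. We follow $m_k$ using Dynkin's formula. All error terms below are uniform in $x$.

*On the gap before $I_n$* we have $m_k'=-(k\lambda)^\alpha m_k$. So at the left end of $I_n$,
$$|m_k|\le\exp(-\tfrac12\lambda^{\alpha/2})=o(\epsilon).$$

*On $I_n$* we have $m_k'=-(k\lambda)^\alpha(m_k+O(\epsilon))$. Hence $m_1,m_2=O(\epsilon)$ there. The exact equation for $m_1$ is
$$m_1'=-\lambda^\alpha\big[m_1+\epsilon(\tfrac12+m_1+\tfrac12m_2)\big]\ \text{ in (i)},\qquad m_1'=-\lambda^\alpha\big[m_1+\epsilon(\tfrac12-\tfrac12m_2)\big]\ \text{ in (ii)}.$$
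In both cases $m_1'=-\lambda^\alpha[m_1+\epsilon/2+O(\epsilon^2)]$. So at the right end of $I_n$,
$$m_1=-\tfrac12(1-e^{-1})\epsilon+o(\epsilon).$$

*On $[1-\lambda^{-\alpha},1]$* we have $m_1'=-\lambda^\alpha m_1$ up to an error term. The error is bounded by $2\lambda^\alpha\epsilon$ and is supported on $\bigcup_{i>n}I_i$, a set of measure at most $2\lambda^{-2\alpha}$. Its total effect is $o(\epsilon)$.

With $c_*=(1-e^{-1})/(2e)$, we conclude that
$$\lambda_n^\kappa\,\mathbb E\cos(\lambda_nX^1_1)\longrightarrow-c_*\qquad\text{uniformly in }x. \tag{24}$$

Write $\lambda_n=2^{j_n}$. Then $\Delta_j\cos(\lambda_nx_1)=1_{\{j=j_n\}}\cos(\lambda_nx_1)$. So (24) gives
$$\liminf_{n\to\infty}2^{\kappa j_n}\|\Delta_{j_n}p_{0,1}(x,\cdot)\|_{L^1}\ge c_* ,$$
which proves part (b).

Finally, let $\varphi_N=\sum_{n\le N}\lambda_n^\kappa\cos(\lambda_nx_1)$. Then $\|\varphi_N\|_{\mathcal C^\eta}\le1$ for every $\eta\le-\kappa$. By (24), $N^{-1}P_{0,1}\varphi_N\to-c_*$ uniformly. Hence, for every $\gamma$,
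$$\|P_{0,1}\varphi_N\|_{\mathcal C^\gamma}\ge\|\Delta_0P_{0,1}\varphi_N\|\to\infty .$$
So (S) fails whenever $\eta\le-\kappa$. With Sections 4.2 and 4.3, this proves part (a). $\square$
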